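\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{^{\mathsf T}}

\begin{document}

\title{Early warning of coalescing neutron-star binaries from bilinear noise background without beam-spot witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Observing the first moments of a neutron-star merger requires a gravitational-wave alert issued while the signal is still below about 30\,Hz. In this band LIGO suffers from bilinear noise, the product of a fast angular motion and a slow beam-spot motion. Existing regressions reconstruct the spot motion from auxiliary sensors and are limited by the accuracy of those sensors. We show that a detector which infers the spot motion from the strain itself has a guaranteed performance without them. For any stationary angular motion, and using no data after the alert, it loses at most an explicitly computable bandwidth of the signal. If the amplitude spectrum of the spot motion falls as $\nu^{-p}$, this bandwidth grows only as the $1/p$ power of the noise amplitude. We evaluate the bound for the benchmark of Yu \emph{et al.}\ (2021), assuming $p=4$ (or $8$) above 0.3\,Hz. At 87\,s before a binary neutron-star merger, the filter keeps at least 65\% (74\%) of the fundamental-limit signal-to-noise ratio in the root mean square, whereas their noise-cleaning network keeps 30--50\%. At one false alarm per 7.1 hours the volume-averaged range is at least 85\,Mpc (98\,Mpc), compared with 41--67\,Mpc for their cleaning followed by matched filtering. All results are analytic, and the numbers are conditional on the assumed spectra.
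\end{abstract}

\maketitle

\section{Introduction}

The binary neutron star (BNS) merger GW170817~\cite{GW170817} showed how much can be learned by combining gravitational-wave (GW) and electromagnetic observations. To catch precursors and prompt emission, telescopes must be alerted before the merger. Matched-filter pipelines can issue such alerts~\cite{Sachdev,Nitz,Magee}, and neural networks have been developed for the same task~\cite{Baltus,Falcon,Gerini}. The warning time is set by the low-frequency sensitivity, which in LIGO's third observing run (O3) was limited by nonstationary control noise~\cite{Buikema}.

Yu, Adhikari, Magee, Sachdev, and Chen~\cite{Yu21} treated the noise and the detection together. They simulated bilinear angular noise at the O3 level and removed part of it with a network fed by 4 fast and 16 slow witness channels. Their compound network detects a BNS about 90\,s before merger at 40\,Mpc, and a neutron-star-black-hole binary (NSBH) 12\,s before merger at 160\,Mpc. These figures refer to a true alarm rate (TAR) of about 0.4 at one false alarm per 7.1 hours.

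Other regressions for modulated noise include NonSENS~\cite{Vajente}, DeepClean~\cite{Ormiston,Saleem}, and the ``slow$\times$fast'' network of Ref.~\cite{Yu22}. Each predicts the contamination from auxiliary channels, so modulation that these channels miss stays in the data. Reference~\cite{Vajente} attributes its residual noise to this cause. A complementary approach reduces the noise at its source with better controllers~\cite{Buchli,MacMillan}.

The strain is itself a sensitive probe of the spot motion, and adaptive filtering can exploit this, as Ref.~\cite{Vajente} notes. The difficulty is that a filter which fits the strain also absorbs part of the signal. For early warning the danger is acute, because the loudest part of the signal lies at the very end of the data, where the fit is least constrained. Our main result is a bound on this loss (Theorem~1). It is causal and resolved in frequency, and it allows colored noise and angular motion with arbitrary stationary statistics. We know of no earlier bound of this kind.

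Several ingredients are not new. Computing Gaussian likelihoods with a Kalman filter goes back to Schweppe~\cite{Schweppe}, and Kalman regression has been applied to violin modes~\cite{Finn}. Projecting out an interference subspace is standard~\cite{Scharf}. In communications, known interference can be cancelled without knowing its coupling~\cite{Zhang}, and an unknown fading gain is known to cost degrees of freedom in proportion to its bandwidth~\cite{Lapidoth}. The last result is the closest in spirit to ours, although it concerns asymptotic capacity.

Section~\ref{sec:noise} states the noise model and the limit on witness-based subtraction, and Sec.~\ref{sec:signal} describes the signal. In Sec.~\ref{sec:filter} we define the filter and prove its guarantees. We evaluate them in Sec.~\ref{sec:results} and discuss their limitations in Sec.~\ref{sec:conclusion}.

\section{Overview of the noise background}
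\label{sec:noise}

Following Ref.~\cite{Yu21}, we write the sampled strain as
\begin{equation}
y_t=h_t+n_t+\sum_{j=1}^{K}\theta_{j,t}\,x_{j,t}.
\label{eq:model}
\end{equation}
Here $h$ is the signal, $n$ is the fundamental noise, $\theta_j$ is a fast angle, and $x_j$ is the combination of spot positions that multiplies it. The benchmark has $K=4$.

In derivations, time is measured in samples and frequency lies in $[-1/2,1/2]$. Spectra are two-sided. The final formulas hold unchanged in seconds and hertz. We make three assumptions.

(A1) The noise $n$ is stationary, centered, and Gaussian, with spectrum $P_n$. It is whitened by a causal, stable, rational filter $w$ of order $r_w$, so $|\hat w|^2=1/P_n$.

(A2) The $x_j$ are independent of one another and of $n$. Each is unit white Gaussian noise passed through a causal, stable, rational filter $a_j$ of order $r_j$. Its spectrum is $P_j=|\hat a_j|^2$.

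(A3) The vector process $\theta$ is observed, strictly stationary, of finite variance, and independent of $n$ and $x$. We write $\mu_j$ for the spectral measure of $\theta_j$.

The angles need not be Gaussian or mutually independent. In Sec.~\ref{sec:detect} we relax (A2) so that $P_j$ need only be an upper envelope. The total state dimension is
\begin{equation}
r=r_w+\sum_j r_j ,
\end{equation}
and the ratio of bilinear to fundamental noise power is $s(f)=\sum_j(P_j*\mu_j)(f)/P_n(f)$.

For comparison, consider subtracting from $y$ any time-invariant function $F$ of the auxiliary channels. Suppose the slow sensors are linear with Gaussian noise, and that together with $x$ they are jointly stationary and independent of $n$ and $\theta$. Let $\hat x$ be the conditional mean of $x$ given these sensors. Suppose that the spectral matrix of $x-\hat x$ is at least $\epsilon^2\operatorname{diag}(P_j)$. The residual noise is
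\begin{equation}
n+\sum_j\theta_j(x_j-\hat x_j)+\Big(\sum_j\theta_j\hat x_j-F\Big).
\end{equation}
The error $x-\hat x$ is centered and independent of all auxiliary channels. The three terms are therefore uncorrelated at all lags, and the residual spectrum is at least $P_n(1+\epsilon^2s)$. A stationary matched filter applied to the cleaned data has a signal-to-noise ratio (SNR) obeying
\begin{equation}
\rho_{\rm sub}^2\le\int_0^{1/2}\frac{q(f)}{1+\epsilon^2s(f)}\,df ,
\label{eq:sub}
\end{equation}
where $q$ is the density of squared SNR at the fundamental limit, defined below. This ceiling holds for any architecture and any amount of training.

\section{GW signal}
\label{sec:signal}

Let $t_0$ be the time of the alert. Let $g=w*h$ be the whitened signal, set to zero for $t>t_0$. We assume that $g$ starts at a finite time and define
\begin{equation}
\rho_0^2(t)=\sum_{t'\le t}g_{t'}^2,\qquad q(f)=2|\hat g(f)|^2 .
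\end{equation}
Then $\rho_0^2\equiv\rho_0^2(t_0)=\int_0^{1/2}q\,df$ is the squared SNR without bilinear noise. We also need its average over the last $T$ samples,
\begin{equation}
\bar\rho_0^2=\frac1T\sum_{k=0}^{T-1}\rho_0^2(t_0-k).
\end{equation}
The theorem below holds for any $g$.

For numerical values we use the leading-order inspiral, whose time to merger scales as $f^{-8/3}$. We write $f_c$ for the frequency at the alert and $t_m$ for the time that then remains. As in Ref.~\cite{Yu21}, $(f_c,t_m)$ is $(25\,{\rm Hz},86.7\,{\rm s})$ for a $1.4+1.4\,M_\odot$ BNS. It is $(32\,{\rm Hz},12\,{\rm s})$ for an $8+1.4\,M_\odot$ NSBH.

We take $P_n\propto f^{-4}$ between 10\,Hz and $f_c$. The stationary-phase approximation then gives
\begin{equation}
q(f)\propto f^{5/3},\qquad 10\,{\rm Hz}\le f\le f_c ,
\label{eq:q}
\end{equation}
and zero elsewhere. This neglects the ringing caused by the truncation, whose scale $\dot f^{1/2}$ is 0.3\,Hz for the BNS and 1\,Hz for the NSBH.

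We adopt the distance convention and normalization of Ref.~\cite{Yu21}: $\rho_0=12$ for the BNS at 80\,Mpc, and $\rho_0=10.5$ for the NSBH at 240\,Mpc. As a check, Eq.~(\ref{eq:q}) predicts 11.1 for the second number from the first. It also gives 0.47 for the ratio of the SNRs accumulated by 15\,Hz and by 100\,s before merger, where Ref.~\cite{Yu21} indicates about 0.5.

\section{Self-calibrating filter}
\label{sec:filter}

\subsection{Data preparation}

We whiten the strain and keep a window that ends at $t_0$. The data are
\begin{equation}
u=w*y=g+\xi+c,\qquad c=w*\sum_j\theta_jx_j ,
\end{equation}
where $\xi$ is unit white noise. The whitening acts on the product, so we never assume that it commutes with multiplication by $x_j$.

Given $\theta$, the noise $\xi+c$ is Gaussian with covariance $\Sigma=I+C$, where $C$ is a known function of $\theta$. The filter output and its squared SNR are
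\begin{equation}
g\T\Sigma^{-1}u,\qquad \rho^2=g\T\Sigma^{-1}g .
\label{eq:filter}
\end{equation}
The process $c$ is the output of an $r$-state linear system with known, time-varying coefficients. A Kalman filter therefore computes both quantities causally~\cite{Schweppe}. Neither slow sensors nor training data enter.

For a known waveform, the conditional likelihood ratio is an increasing function of the filter output. By the Neyman--Pearson lemma, no algorithm with the same inputs does better at the same conditional false-alarm probability. It remains to show that $\rho$ is close to $\rho_0$.

\subsection{Noise subtraction}

Let $\phi(z)=z/(1+z)$. For a frequency interval $J\subset[0,1/2]$, define
\begin{align}
\gamma_j^J(\nu)&=P_j(\nu)\int\frac{\mathbf 1_{J\cup-J}(f+\nu)}{P_n(f+\nu)}\,d\mu_j(f),
\label{eq:gamma}\\
\Delta(J)&=\sum_j\int_0^{1/2}\phi\big(\gamma_j^J(\nu)\big)\,d\nu ,
\label{eq:Delta}
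\end{align}
with frequencies added modulo one. The function $\gamma_j^J(\nu)$ is the contribution of spot frequency $\nu$ to the excess noise in $J$. Indeed,
\begin{equation}
\sum_j\int_0^{1/2}\gamma_j^J\,d\nu=\int_Js\,df .
\label{eq:total}
\end{equation}
Since $\phi$ saturates at one, $\Delta(J)$ measures the total bandwidth over which the spots are visible above the fundamental noise. It is insensitive to how far above that noise they lie.

\medskip
\noindent\textbf{Theorem 1.} \emph{Assume (A1)--(A3). Fix $T\ge1$, and let the window begin at least $T$ samples before the signal. There is a function $\lambda$ with $0\le\lambda\le1$, independent of the signal, such that for every interval $J$}
\begin{equation}
\int_J\lambda\,df\le\Delta(J)+\frac{r}{2T}.
\label{eq:sumrule}
\end{equation}
\emph{There is also a function $Y$ of $\theta$, with $0\le Y\le\min(\rho^2,\bar\rho_0^2)$, such that}
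\begin{equation}
\E Y\ge\bar\rho_0^2-\int_0^{1/2}q\,\lambda\,df .
\label{eq:main}
\end{equation}

On average, then, the bilinear noise costs no more than a notch of total width $\Delta+r/2T$ and a delay of about $T/2$. The parameter $T$ appears only in the analysis and can be optimized afterwards.

We use two standard facts. First, $G\mapsto\tr\phi(G)$ is concave and increasing on positive semidefinite matrices~\cite{Carlen}. Averaging over sign changes of the blocks of $G$ then gives $\tr\phi(G)\le\sum_j\tr\phi(G_{jj})$. Second, let $\mathcal T_U(\gamma)$ be the $U\times U$ Toeplitz matrix with a bounded symbol $\gamma\ge0$. Szeg\H{o}'s theorem~\cite{Szego} states that $U^{-1}\tr\phi(\mathcal T_U(\gamma))\to\int_{-1/2}^{1/2}\phi(\gamma)\,d\nu$ as $U\to\infty$.

\medskip
\noindent\emph{Proof. Step 1: decoupling blocks of data.}
Consider a block $b$ of $T$ consecutive samples. On this block,
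\begin{equation}
c_b=O_bz_b+A_b\varepsilon_b .
\end{equation}
Here $z_b\in\mathbb R^r$ is the state of the filters $a_j$ and $w$ at the start of the block, and $\varepsilon_b$ contains the white inputs of the $a_j$ within it. The matrices $O_b$ and $A_b$ depend only on $\theta$ within the block, by the same rule for every block.

Let the columns of $N_b$ be an orthonormal basis of the orthogonal complement of the range of $O_b$. Define
\begin{equation}
M_b=N_b\big(I+N_b\T A_bA_b\T N_b\big)^{-1}N_b\T ,
\end{equation}
and $L_b=I-M_b$. Both matrices lie between $0$ and $I$.

Take disjoint blocks in the window and put $N=\bigoplus_bN_b$, with zero rows for unused samples. Multiplication by $N\T$ removes every $z_b$, and the $\varepsilon_b$ are independent. Hence $N\T\Sigma N$ is block diagonal, and
\begin{equation}
M\equiv\bigoplus_bM_b=N(N\T\Sigma N)^{-1}N\T .
\end{equation}
It follows that $\Sigma^{1/2}M\Sigma^{1/2}$ is the orthogonal projector onto the range of $\Sigma^{1/2}N$. With $\Pi$ the complementary projector,
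\begin{equation}
\Sigma^{-1}-M=\Sigma^{-1/2}\,\Pi\,\Sigma^{-1/2}\succeq0 .
\label{eq:proj}
\end{equation}
If $k$ blocks fill the window, then $\Pi$ has rank at most $kr$. Since $\Sigma\succeq I$, in that case $\tr(\Sigma^{-1}-M)\le kr$.

\medskip
\noindent\emph{Step 2: averaging over the block boundaries.}
Write $b(t)$ for the block that ends at $t$. Equation~(\ref{eq:proj}) applies to each of the $T$ tilings by consecutive blocks that end no later than $t_0$. Blocks that cross the start of the window contain no signal. Averaging over the tilings gives
\begin{equation}
\rho^2\ge Y\equiv\frac1T\sum_{t\le t_0}g_{b(t)}\T M_{b(t)}\,g_{b(t)} .
\end{equation}
Replacing each $M_{b(t)}$ by $I$ yields $\bar\rho_0^2$, so $0\le Y\le\bar\rho_0^2$.

By stationarity, $\bar L=\E L_b$ is the same for all blocks. Set
\begin{equation}
\lambda(f)=\frac1T\sum_{\alpha,\beta=1}^T\bar L_{\alpha\beta}\,e^{2\pi if(\alpha-\beta)} .
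\end{equation}
This is a Rayleigh quotient of $\bar L$, so it lies in $[0,1]$. It is also even in $f$. For any finitely supported real sequence $v$, Parseval's identity gives
\begin{equation}
\frac1T\sum_{t\in\mathbb Z}v_{b(t)}\T\bar L\,v_{b(t)}=\int_{-1/2}^{1/2}|\hat v|^2\lambda\,df .
\label{eq:parseval}
\end{equation}
The expectation $\E(\bar\rho_0^2-Y)$ is the left side with $v=g$, restricted to $t\le t_0$. The omitted terms are nonnegative. This proves Eq.~(\ref{eq:main}).

\medskip
\noindent\emph{Step 3: counting the lost modes.}
Let $v$ be a real filter with finitely many taps and $\psi=|\hat v|^2\le1$. Take a window of $U=kT$ samples. Let the rows of $V$ be the shifts of $v$ that fit inside it, so that $V\T V\preceq I$. With $L=\bigoplus_bL_b$, Eq.~(\ref{eq:parseval}) gives
\begin{equation}
\E\tr(VLV\T)=U\int_{-1/2}^{1/2}\psi\lambda\,df+O(1).
\label{eq:left}
\end{equation}
The error comes from the fixed number of shifts that cross the ends of the window.

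Write $C=A_0A_0\T+AA\T$. The first term comes from the initial state and has rank at most $r$. The matrix $A$ maps the $KU$ white inputs within the window to $c$. The difference $(I+AA\T)^{-1}-\Sigma^{-1}$ lies between $0$ and $I$ and has rank at most $r$. Together with Step~1, this shows that
\begin{equation}
L=A(I+A\T A)^{-1}A\T+D,
\end{equation}
where $D\succeq0$ and $\tr D\le(k+1)r$.

Put $G=A\T V\T VA$. Since $G\preceq A\T A$, we have $(I+A\T A)^{-1}\preceq(I+G)^{-1}$. Therefore
\begin{equation}
\tr(VLV\T)\le(k+1)r+\tr\phi(G).
\end{equation}
Splitting $G$ by channel and using concavity gives
\begin{equation}
\E\tr\phi(G)\le\sum_j\tr\phi(\E G_{jj}).
\end{equation}
Let $e\in\mathbb R^U$ be an input to channel $j$. Extending the output from the window to all times can only increase its norm, so
\begin{align}
e\T(\E G_{jj})\,e&\le\E\big\|v*w*[\theta_j\,(a_j*e)]\big\|^2\nonumber\\
&=\int_{-1/2}^{1/2}|\hat e(\nu)|^2\gamma_j^\psi(\nu)\,d\nu .
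\end{align}
Here $\gamma_j^\psi$ is Eq.~(\ref{eq:gamma}) with $\psi$ in place of the indicator. Thus $\E G_{jj}\preceq\mathcal T_U(\gamma_j^\psi)$.

We now divide by $U$, let $k\to\infty$, and apply Eq.~(\ref{eq:left}) and Szeg\H{o}'s theorem. The result is
\begin{equation}
\int_{-1/2}^{1/2}\psi\lambda\,df\le\frac rT+\sum_j\int_{-1/2}^{1/2}\phi(\gamma_j^\psi)\,d\nu .
\end{equation}
Finally, let $\psi$ run through the Fej\'er means of $\mathbf 1_{J\cup-J}$. These are even trigonometric polynomials with values in $[0,1]$. Each equals $|\hat v|^2$ for some real $v$, by the Fej\'er--Riesz theorem. They converge except at the endpoints, so $\gamma_j^\psi(\nu)\to\gamma_j^J(\nu)$ for all but countably many $\nu$. Dominated convergence and evenness give Eq.~(\ref{eq:sumrule}). \hfill$\square$

\medskip
The term $\Delta$ cannot be reduced in general. Take $P_n=1$ and $K=2$, with $P_1=P_2=P$. Let $\theta_1$ and $\theta_2$ be the two quadratures of a unit-variance sinusoid with frequency $f_0$ and uniform random phase. Then $c$ is stationary and Gaussian, with spectrum $P(f-f_0)+P(f+f_0)$. In the limit where these two images do not overlap, even the optimal filter with unlimited future data loses a bandwidth $2\int_0^{1/2}\phi(P)\,d\nu$. This equals $\Delta([0,1/2])$.

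\subsection{Signal detection}
\label{sec:detect}

Each template supplies two quadratures, which form the columns of a matrix $\Gamma$. We compute
\begin{equation}
\zeta=(\Gamma\T\Sigma^{-1}\Gamma)^{-1/2}\,\Gamma\T\Sigma^{-1}u
\end{equation}
and issue an alert if $|\zeta|\ge\eta$.

The true spots may now be any centered stationary Gaussian process, independent of $n$ and $\theta$, whose spectral matrix is at most $\operatorname{diag}(P_j)$. This includes a random overall scale below the envelope, as in Ref.~\cite{Yu21}. The filter still uses $P_j$, so $\rho$ and $Y$ are unchanged. The true conditional covariance of $u$ is at most $\Sigma$. Hence, given $\theta$, the vector $\zeta$ is Gaussian with covariance at most $I$.

Without a signal, it follows that $\Pr(|\zeta|\ge\eta\mid\theta)\le e^{-\eta^2/2}$. For $\mathcal N$ trials, counting both templates and arrival times,
\begin{equation}
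\Pr(\text{false alarm}\mid\theta)\le\mathcal N e^{-\eta^2/2}.
\label{eq:far}
\end{equation}

With a signal, suppose some $g'$ in the span of a template satisfies $\|g-g'\|^2\le m\rho_0^2$. The mean of $\zeta$ has a norm $\rho_m$ equal to that of the projection of $g$ onto this span in the metric $\Sigma^{-1}$. Since $\Sigma^{-1}\preceq I$,
\begin{equation}
\rho_m^2\ge\rho^2-m\rho_0^2\ge X\equiv Y-m\rho_0^2 .
\end{equation}
Let $\mathcal R$ be a lower bound on $\E Y/\rho_0^2$, and let $\bar{\mathcal R}=\bar\rho_0^2/\rho_0^2$.

A source at distance $d$ would reach the threshold at the distance $d_\eta=d\rho_m/\eta$. The volume-averaged range therefore satisfies
\begin{equation}
R\equiv(\E d_\eta^3)^{1/3}\ge(\E d_\eta^2)^{1/2}\ge\frac{d\rho_0}{\eta}\sqrt{\mathcal R-m}.
\label{eq:range}
\end{equation}

We can also bound the TAR. If $X\ge\eta^2$, the component of $\zeta$ along its mean exceeds $\eta$ with probability at least $\Phi(\sqrt X-\eta)$, where $\Phi$ is the standard normal distribution function. This expression is concave for $X\ge\eta^2$, and $X\le X_+\equiv(\bar{\mathcal R}-m)\rho_0^2$. The conditional detection probability therefore lies above the line through $(\eta^2,0)$ and $(X_+,\Phi(\sqrt{X_+}-\eta))$. This also holds for $X<\eta^2$, where the line is negative. Taking expectations gives, for $X_+>\eta^2$,
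\begin{equation}
{\rm TAR}\ge\Phi\big(\sqrt{X_+}-\eta\big)\,\frac{\mathcal R-m-\eta^2/\rho_0^2}{\bar{\mathcal R}-m-\eta^2/\rho_0^2}.
\label{eq:tar}
\end{equation}

\section{Results}
\label{sec:results}

\begin{table*}
\caption{Guarantees for the envelope of Eq.~(\ref{eq:env}), at one false alarm per 7.1 hours. The column $\sqrt{\mathcal R}$ bounds the root-mean-square fraction of the fundamental-limit SNR. The range $R$ follows from Eq.~(\ref{eq:range}), and $d_{0.4}$ is a distance within which Eq.~(\ref{eq:tar}) gives ${\rm TAR}\ge0.4$. For the rows from Ref.~\cite{Yu21}, the fractions come from its quoted SNRs, $R$ is our conversion of those SNRs at the same threshold, and $d_{0.4}$ is its simulated result.}
\label{tab:results}
\begin{ruledtabular}
\begin{tabular}{llccccccccc}
Source & Method & $p$ & Slow sensors & $T$ [s] & $\Delta_1,\Delta_2,\Delta_3$ [Hz] & $\mathcal R$ & $\bar{\mathcal R}$ & $\sqrt{\mathcal R}$ & $R$ [Mpc] & $d_{0.4}$ [Mpc]\\
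\colrule
BNS & Ref.~\cite{Yu21} & & yes & & & & & 0.30--0.50 & 41--67 & 40\\
BNS & this work & 4 & no & 14 & 2.88, 3.59, 4.66 & 0.425 & 0.920 & 0.65 & 85 & 36\\
BNS & this work & 8 & no & 18 & 1.85, 2.06, 2.35 & 0.555 & 0.900 & 0.74 & 98 & 74\\
BNS & this work & 4 & yes & 14 & 1.93, 2.40, 3.12 & 0.550 & 0.920 & 0.74 & 98 & 71\\
NSBH & Ref.~\cite{Yu21} & & yes & & & & & 0.44--0.67 & 157--236 & 160\\
NSBH & this work & 4 & no & 5 & 2.52, 3.61, 4.67 & 0.362 & 0.828 & 0.60 & 207 & 62\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Reference~\cite{Yu21} places the noise amplitude a factor of 10 above the fundamental limit at 20\,Hz and a factor of 3 above it at 30\,Hz. We extend these values as
\begin{equation}
s(f)=100\,(f/20\,{\rm Hz})^{-6}.
\label{eq:s}
\end{equation}
Its spot motion peaks at 0.1--0.3\,Hz, but the roll-off is not stated. We therefore \emph{assume} an envelope with corner $B=0.3$\,Hz,
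\begin{equation}
\sum_j\gamma_j^J(\nu)\le\frac{H(J)/B}{1+(\nu/B)^{2p}},\quad H(J)=4\int_Js\,df .
\label{eq:env}
\end{equation}
By Eq.~(\ref{eq:total}), this describes Butterworth spot spectra of order $p$, with the integral in Eq.~(\ref{eq:gamma}) treated as constant in $\nu$. Of the factor 4, one factor of 2 allows for the variation of that integral. The other covers the largest spot amplitude in Ref.~\cite{Yu21}, which is 1.4 times nominal. We allow $r_w=8$, so $r=4p+8$.

Concavity gives $\sum_j\phi(\gamma_j^J)\le K\phi(\sum_j\gamma_j^J/K)$. Dropping the 1 in the denominator of Eq.~(\ref{eq:env}) and integrating, we find
\begin{equation}
\Delta(J)\le KB\,\frac{\pi/2p}{\sin(\pi/2p)}\left[\frac{H(J)}{KB}\right]^{1/2p}.
\label{eq:power}
\end{equation}
For $p=4$, a tenfold increase in the noise amplitude widens the bound by only a factor of 1.8.

To apply Theorem~1, choose $f_c>f_1>f_2>f_3=10$\,Hz. Let $\Delta_k$ be the bound~(\ref{eq:power}) for $J_k=[f_k,f_c]$, and set $f_*=f_c-\Delta_1-r/2T$. Since $q$ is increasing, for $f_*\ge f_1$ we have
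\begin{align}
q\le{}&[q-q(f_*)]_++[q(f_*)-q(f_1)]\mathbf 1_{J_1}\nonumber\\
&+[q(f_1)-q(f_2)]\mathbf 1_{J_2}+q(f_2)\mathbf 1_{J_3}.
\end{align}
Using $\lambda\le1$ on the first term and Eq.~(\ref{eq:sumrule}) on the others gives
\begin{equation}
\int q\lambda\,df\le\int_{f_*}^{f_c}q\,df+\sum_{k=1}^2q(f_k)(\Delta_{k+1}-\Delta_k).
\end{equation}
For the spectrum~(\ref{eq:q}), put $Z=1-(f_3/f_c)^{8/3}$. The guarantees become
\begin{align}
\bar{\mathcal R}={}&1-\frac1Z\left[1-\frac{t_m}{T}\ln\left(1+\frac{T}{t_m}\right)\right],\\
\mathcal R={}&\bar{\mathcal R}-\frac{1-(f_*/f_c)^{8/3}}{Z}\nonumber\\
&-\frac{8}{3f_cZ}\sum_{k=1}^2\left(\frac{f_k}{f_c}\right)^{5/3}(\Delta_{k+1}-\Delta_k).
\end{align}
We use $(f_1,f_2)=(20,15)$\,Hz for the BNS and $(25,15)$\,Hz for the NSBH. For example, the BNS has $H=1076$, $6218$, and $50676$\,Hz in the three bands. With $p=4$ and $T=14$\,s, we obtain $f_*=21.26$\,Hz and $\mathcal R=0.920-0.384-0.111=0.425$.

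The threshold follows from the size of the bank~\cite{Owen}. Let $\tau$ be a template's time from $f_c$ to merger. The mismatch is at most the $q$-weighted variance of the phase error
\begin{equation}
2\pi\left[f\,\delta t+\tfrac35f_c(f/f_c)^{-5/3}\delta\tau\right].
\end{equation}
For the BNS, completing the square gives
\begin{equation}
m\le4\pi^2\left[(4.04\,{\rm Hz}\;\delta t')^2+(3.70\,{\rm Hz}\;\delta\tau)^2\right],
\end{equation}
where $t'$ is $t$ shifted by a multiple of $\tau$. Spacings of 7.8\,ms in $t'$ and 8.6\,ms in $\tau$ ensure $m\le0.02$.

Chirp masses of 1--1.8\,$M_\odot$ span 76\,s in $\tau$, so a continuous search needs $3\times10^8$ trials per 256\,s. We adopt $\mathcal N=10^9$ and $m=0.02$ for both source classes. By Eq.~(\ref{eq:far}), $\eta=7.12$ then meets the benchmark false-alarm probability of 0.01 per 256\,s.

Table~\ref{tab:results} lists the results. For the BNS, Ref.~\cite{Yu21} reports cleaned SNRs of 7.3 in noisy data and 12 in quiet data at 40\,Mpc, where $\rho_0=24$. These are fractions of 0.30 and 0.50. Our guarantee of 0.65 holds at the \emph{loudest} noise level and uses none of the 16 slow channels.

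Part of the gain in range over the published 40\,Mpc comes from matched filtering, which is not new. To isolate our contribution, we apply the same threshold to the network-cleaned SNRs, which gives 41--67\,Mpc. The range of 85\,Mpc encloses about nine times the volume in noisy data and twice the volume in quiet data. At one false alarm per month ($\eta=7.74$), the range is still at least 78\,Mpc for $p=4$ and 90\,Mpc for $p=8$.

The comparison extends to all witness-based regressions covered by Eq.~(\ref{eq:sub}). At the loudest level, $s$ is twice Eq.~(\ref{eq:s}). Using $1/(1+z)\le1/(2\sqrt z)$, we find for the BNS
\begin{equation}
\rho_{\rm sub}^2/\rho_0^2\le0.036/\epsilon .
\end{equation}
Slow sensors that permit a fivefold subtraction ($\epsilon=0.2$) thus allow at most 0.18, against our lower bound of 0.425. To match that bound, such a method needs sensors accurate to better than 9\%.

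Slow sensors can also be combined with our filter. One subtracts $\sum_j\theta_j\hat x_j$, with $\hat x_j$ a causal linear estimate, and applies the theorem to the errors $x_j-\hat x_j$. The table row with slow sensors assumes that this lowers the whole envelope by a factor of 5 in amplitude. It guarantees ${\rm TAR}\ge0.4$ out to 71\,Mpc, using the detection criterion of Ref.~\cite{Yu21}.

Two entries fall short of the earlier work. Equation~(\ref{eq:tar}) uses only the mean of $Y$, so it is weak when $\mathcal R$ is near or below the target TAR. It does not establish a larger $d_{0.4}$ for the BNS with $p=4$ and no slow sensors, or for the NSBH. For the NSBH, our SNR bound exceeds the network's value in noisy data but not in quiet data.

\section{Conclusion and Discussion}
\label{sec:conclusion}

We have shown that bilinear noise with observed fast factors costs an optimal causal detector at most a bandwidth $\Delta+r/2T$ of the signal, together with a short delay. The accuracy of the slow sensors, which caps witness-based subtraction, does not enter. For the assumed spectra, this more than doubles the BNS early-warning range in noisy data relative to network cleaning followed by matched filtering.

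Theorem~1 and the bounds of Sec.~\ref{sec:detect} are rigorous under their stated assumptions. Table~\ref{tab:results} additionally relies on the stationary-phase approximation and on Eqs.~(\ref{eq:q}), (\ref{eq:s}), and (\ref{eq:env}). We have run no simulations, so the table compares analytic bounds with published simulations of a model whose spot spectrum we had to assume. That assumption matters: for $p=2$, $\Delta_1$ exceeds 7\,Hz and the bound becomes uninformative.

We have also assumed that the fast angles and their transfer functions are known. As in Ref.~\cite{Yu21}, all excess noise is attributed to Eq.~(\ref{eq:model}). Glitches and unwitnessed noise would require separate treatment and could violate Eq.~(\ref{eq:far}). The template normalizations depend on $\theta$, which makes the search more expensive than a stationary one, and we make no claim about computing time.

Our bound places the lost bandwidth at the most valuable frequencies allowed by Eq.~(\ref{eq:sumrule}). For broadband angular noise, we expect the loss to concentrate near 10\,Hz, where the signal is weak, but we have not proved this. Since $\rho^2$ in Eq.~(\ref{eq:filter}) can be computed from the fast channels and the spectral model alone, recorded auxiliary data would show directly how far the filter exceeds its guarantee.

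\end{document}
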